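\documentclass[aps,reprint,prl,amsmath,amssymb]{revtex4-1}
\begin{document}
\title{A controlled $E_8$ scaling limit in a Bose-Hubbard model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that lattice bosons paired by a Feshbach resonance reproduce the ground-state dynamics of the ferromagnetic quantum Ising model. The proof holds in any dimension and needs no cutoff on the occupation numbers. The error is independent of system size, distance and imaginary time, and is controlled by $\varepsilon=(t_a/U_{aa})^2+t_m/U_{aa}$. For a chain at the critical transverse field, with a longitudinal field setting a length $\xi$, the rescaled correlation function differs from the Ising one by at most $C(\varepsilon\xi^2)^{7/15}$. The two chains therefore share their scaling limit when $\varepsilon\xi^2\to0$. Given the standard identification of the Ising limit with Zamolodchikov's theory, the bosonic structure factor contains all eight $E_8$ particles, with their exact masses and weights.
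\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Near a quantum critical point, a lattice system can support particles that bear no resemblance to its constituents. In the critical Ising chain, a weak longitudinal field produces eight of them, with masses fixed by the Lie algebra $E_8$~\cite{zam}. The lightest two were found in CoNb$_2$O$_6$~\cite{coldea}, and heavier ones have since been reported in BaCo$_2$V$_2$O$_8$~\cite{bcvo}. For the planar Ising field, the existence of an isolated lightest particle has recently been proved~\cite{jiang}.

Atomic systems would make both fields tunable, and there are proposals based on trapped ions and Rydberg arrays~\cite{proposals}. An earlier proposal, by Bhaseen et al., uses a Mott insulator of atoms and Feshbach molecules, which is an Ising magnet to second order in the hopping~\cite{bhaseen09,bhaseen11}. Seabra and Pollmann simulated its dynamics with at most three atoms and one molecule per site, and identified the first four $E_8$ particles~\cite{sp}. They also found a residual longitudinal field, which they attributed to higher orders and compensated by hand.

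Such corrections are extensive, break the Ising symmetry, and act on a system whose susceptibility diverges in the limit of interest. Rigorous strong-coupling theory controls ground-state energies~\cite{bdl} and evolution over finite times~\cite{gong}. For the Fermi-Hubbard model it has recently been extended to thermodynamics and magnetic order~\cite{hubbard}. Ground-state observables are known to be stable against extensive errors for Gaussian fermions and for stably gapped systems~\cite{trivedi}. None of these results controls the ground-state spectrum of interacting bosons as a critical point is approached.

In this paper, we supply this control. We show that all neglected terms together act at most like a small longitudinal field, up to an explicit error. This proves the convergence of the dynamical structure factor in both the ordered and the disordered phase. We then follow the bosonic chain into the scaling limit. The comparison between the two models is unconditional. Only the last step, which identifies the Ising limit with the $E_8$ theory, is taken from the field-theory literature.

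%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Atoms ($a$) and molecules ($m$) live on a periodic hypercubic lattice with $L$ sites, coordination $z$ and side at least four. In units where $U_{aa}=1$,
\begin{align}
\mathcal H={}&\sum_i\Big[\tfrac12n_{ia}(n_{ia}-1)+\tfrac12U_{mm}n_{im}(n_{im}-1)\nonumber\\
&\qquad+U_{am}n_{ia}n_{im}+(1+\delta)n_{im}\Big]\nonumber\\
&-\sum_{\langle ij\rangle\alpha}t_\alpha(b^\dagger_{i\alpha}b_{j\alpha}+{\rm H.c.})+\mathcal H_F,
\label{H}
\end{align}
with $\mathcal H_F=-g\sum_i(b^\dagger_{im}b_{ia}^2+{\rm H.c.})$. The sign of $g$ is a gauge choice, and we take $g>0$. We assume $U_{am},U_{mm}>1$ and $0\le t_m\le t_a\equiv t$. The charge of a site is $q_i=n_{ia}+2n_{im}$, and we fix $\sum_iq_i=2L$. Occupations are unrestricted. Everything below also holds with cutoffs $n_a\le r_a$, $n_m\le r_m$, where $r_a\ge3$ and $r_m\ge1$.

We call a site \emph{regular} if $q_i=2$, and a \emph{defect} otherwise. A regular site holds a molecule ($\Uparrow$) or two atoms ($\Downarrow$). Let $Z_i=1$ if site $i$ contains a molecule and $Z_i=-1$ if not, and let
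\begin{equation}
Y_i=(b^\dagger_{im}b_{ia}^2-{\rm H.c.})/(\sqrt2\,{\rm i}).
\end{equation}
On regular sites these are Pauli matrices. The effective Hamiltonian of Refs.~\cite{bhaseen09,bhaseen11} is $t^2\mathcal H_I$, where
\begin{equation}
\mathcal H_I=V-\Gamma\sum_iX_i,\quad V=-J\sum_{\langle ij\rangle}Z_iZ_j-h\sum_iZ_i,
\end{equation}
and
\begin{align}
t^2J&=3t^2-\frac{t^2}{U_{am}-1}-\frac{t_m^2}{4U_{am}}+\frac{t_m^2}{U_{mm}},\nonumber\\
t^2h&=-\frac\delta2-z\Big(3t^2-\frac{t_m^2}{U_{mm}}\Big),\qquad t^2\Gamma=\sqrt2\,g.
\label{par}
\end{align}
For $r_m=1$ the terms in $1/U_{mm}$ are absent. We work in the range $J\ge0$, $|h|\le h_0$ and $0<\Gamma_0\le\Gamma\le\Gamma_1$, with $0<t\le t_0$. The small threshold $t_0$ and all positive constants $C,c$ depend only on these bounds and on $z,U_{am},U_{mm}$. Our small parameter is
\begin{equation}
\varepsilon=t^2+t_m .
\end{equation}

The off-diagonal elements of $\mathcal H$ between occupation configurations $\eta$ are nonpositive. They connect all configurations, since the atoms can be moved off any molecule, which can then dissociate. The ground state $\Psi$, of energy $E_0$, is therefore unique, positive and translation invariant. Evolution in imaginary time $s$ under $\mathcal K=(\mathcal H-E_0)/t^2$ defines a stationary Markov process with distribution $\Psi^2$ and rates
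\begin{equation}
t^{-2}|\mathcal H_{\eta\eta'}|\,\Psi(\eta')/\Psi(\eta).
\label{rates}
\end{equation}
The moments of the random history $Z_i(s)$ are the time-ordered ground-state correlation functions. We write $\langle\cdot\rangle$ for its averages and $\langle\cdot\rangle_h$ for those of $\mathcal H_I$ on the same lattice. The Ising magnetization and ground-state energy per site are $\mu(h)$ and $e_L(h)$.

Consider a function $F$ of the history such that $|F(Z)-F(Z')|\le\int|Z-Z'|\,dw$, where $w$ is a positive measure on space-time with bounded support and total mass $\|F\|$. A product of $n$ spins has $\|F\|=n$, however far apart they are. Our first result is the following.

\emph{If $F$ is increasing in the spins, $\|F\|\le1$ and $0<\lambda\le1$, then}
\begin{equation}
\langle F\rangle_{h-\lambda}-\frac{C\varepsilon}\lambda\le\langle F\rangle\le\langle F\rangle_{h+\lambda}+\frac{C\varepsilon}\lambda.
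\label{sandwich}
\end{equation}
\emph{For $h>0$ and any $F$, increasing or not,}
\begin{equation}
|\langle F\rangle-\langle F\rangle_h|\le C\|F\|\sqrt{\varepsilon\mu(h)/h}.
\label{main}
\end{equation}

The proof first bounds the charge fluctuations variationally, then bounds the relative entropy of the two histories, and finally converts entropy into averages. The use of relative entropy for such comparisons goes back to work on hydrodynamics and concentration of measure~\cite{entropy}. We use three standard inequalities for the ferromagnet, which pass from its Trotter discretization to continuous time~\cite{ineq,bg}. Increasing functions are positively correlated in any field (FKG). The odd function $\mu(h)$ is concave for $h\ge0$ (GHS). It also increases with $J$ for $h\ge0$ (Griffiths).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We begin with the ground state. With $p=n_a+n_m$, the on-site energy in Eq.~(\ref{H}) equals $d+1+(1+\kappa)(q-2)+\delta n_m$, where
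\begin{align}
d={}&\tfrac12(p-1)(p-2)+(U_{am}-1)n_an_m\nonumber\\
&+\tfrac12(U_{mm}-1)n_m(n_m-1)-\kappa(q-2).
\end{align}
The first three terms are nonnegative. Their sum grows quadratically, and vanishes only for a regular site or a single atom. For a small fixed $\kappa>0$ we thus have $d=0$ on regular sites and $d\ge c(1+q^2)$ on defects. The term $(1+\kappa)(q-2)$ sums to zero.

A \emph{dipole} is a bond whose state is one hop away from a regular state, and whose neighbouring sites are all regular. Its charges are $(1,3)$ after an atomic hop and $(0,4)$ after a molecular one, so its regular parent is unique. A defect that belongs to no dipole is \emph{bad}. We define a spin $\sigma_i(\eta)$, equal to $Z_i$ on regular sites, to the parent spin on dipoles, and to $+1$ on bad sites. It depends only on the sites within distance two of $i$.

The moves $\eta\to\eta'$ generated by $\mathcal H$ fall into three classes. A \emph{simple hop} creates a dipole from its parent or undoes this, and leaves all of $\sigma$ unchanged. A \emph{flip} $\eta\to\eta^i$ is a Feshbach conversion on a regular site $i$, and reverses $\sigma_i$ only. All other moves are \emph{irregular}. The squared amplitudes and energy costs $(a_\gamma^2,\Delta_\gamma)$ of the dipole-creating hops $\eta\to\eta^\gamma$ are
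\begin{align}
\Downarrow\Downarrow:&\quad(6t^2,1),\qquad \Uparrow\Uparrow:\quad(2t_m^2,U_{mm}),\nonumber\\
\Downarrow\Uparrow:&\quad(2t^2,U_{am}-1),\quad(t_m^2,2U_{am}).
\label{hops}
\end{align}
The hops in the first line occur in both directions.

Let $\Phi\ge0$ be any normalized, translation-invariant state, and give each move the weight $W=|\mathcal H_{\eta\eta'}|\Phi(\eta)\Phi(\eta')$. Per site, let $t^2f$ be the total weight of flips and $\rho$ that of irregular moves. Let $P$ be the density of defects, and $B$ the average of $d_i\mathbf 1_{i\,\rm bad}$. The energy of the dipoles, minus the weight of the simple hops, is
\begin{align}
&\sum_{\eta,\gamma}\big[\Delta_\gamma\Phi(\eta^\gamma)^2-2a_\gamma\Phi(\eta)\Phi(\eta^\gamma)\big]\nonumber\\
&\qquad=LR-\sum_{\eta,\gamma}\frac{a_\gamma^2}{\Delta_\gamma}\Phi(\eta)^2,
\label{square}\\
&R=\frac1L\sum_{\eta,\gamma}\Delta_\gamma\Big[\Phi(\eta^\gamma)-\frac{a_\gamma}{\Delta_\gamma}\Phi(\eta)\Big]^2.\nonumber
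\end{align}
By Eqs.~(\ref{par}) and (\ref{hops}), the last term of Eq.~(\ref{square}) combines with the detuning $\delta=O(t^2)$ to give $t^2V(\sigma)$ plus a constant, apart from contributions on or next to defects. Hence
\begin{align}
\frac{\langle\Phi|\mathcal H|\Phi\rangle}L&=e_*+t^2\mathcal E+D-\rho+O\big(t^2(P+B)\big),\label{energy}\\
\mathcal E&=L^{-1}\langle\Phi|V(\sigma)|\Phi\rangle-f-e_L(h),\nonumber
\end{align}
where $D=R+B$ and $e_*$ does not depend on $\Phi$.

The excess Ising energy $\mathcal E$ is nonnegative. Indeed, if $\nu$ is the distribution of $\sigma$ under $\Phi^2$, the Cauchy-Schwarz inequality gives $Lf\le\Gamma\sum_{i,\sigma}\sqrt{\nu(\sigma)\nu(\sigma^i)}$. The claim is then the variational principle for $\mathcal H_I$ in the state $\sqrt\nu$. The definitions of $R$ and $B$ also give
\begin{equation}
P\le C(t^2+D),\qquad P_m\le C(t_m^2+D),
\label{dens}
\end{equation}
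where $P_m$ is the density of molecular dipoles.

To bound $\rho$, note first that conversions on defects have amplitude at most $Ct^2(1+q^2)$ and contribute at most $Ct^2(P+B)$. Next take an irregular hop across a bond $b$, and let $\bar b$ consist of $b$ and its neighbours. Both configurations have a defect in $\bar b$, or the hop would be simple. If one of them has a bad site in $\bar b$, the squared amplitude is at most $Ct^2$ times the sum of $d$ over those bad sites. By Cauchy-Schwarz, such hops contribute at most $Ct\sqrt{PB}$.

Suppose instead that neither configuration has a bad site in $\bar b$. Then a site $j\notin b$ adjacent to $i\in b$ cannot be a defect. If it were, it would lie in a dipole both before and after the hop. If $j$ had a defect neighbour outside $b$, then $i$ would be regular both times. Otherwise its partner would be $i$ both times, since the lattice has no triangles, and $q_i=4-q_j$. In either case $q_i$ would be unchanged, which is impossible.

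The remaining hops therefore turn one dipole on $b$ into another. An atomic hop of this kind connects an atomic dipole to a molecular one, and contributes at most $Ct\sqrt{PP_m}$. A molecular hop contributes at most $Ct_mP$. Collecting terms and using Eq.~(\ref{dens}), we find for small $t_0$
\begin{align}
\rho+Ct^2(P+B)&\le C\big(t^2\varepsilon+t^2\sqrt D+tD\big)\nonumber\\
&\le Ct^2\varepsilon+D/2.
\label{rho}
\end{align}

For a trial state, let $\psi$ be the Ising ground state. Set $\Phi(\eta)=0$ if $\eta$ has a bad site, and otherwise
\begin{equation}
\Phi(\eta)=\frac{\psi(\sigma)}{\sqrt{\Xi(\sigma)}}\prod_{\text{dipoles }\gamma}\frac{a_\gamma}{\Delta_\gamma},\qquad\sigma=\sigma(\eta).
\end{equation}
Here $\Xi(\sigma)$ is the sum of the squared products over all arrangements of dipoles with parent $\sigma$. This state has $D=0$ and $\nu=\psi^2$.

Let $\Xi_i$ be the part of $\Xi$ in which no dipole covers $i$. It does not depend on $\sigma_i$. Removing the dipole that covers $i$ shows that $\Xi(\sigma)$ and $\Xi(\sigma^i)$ are both at most $(1+Ct^2)\Xi_i$. The flips from $\sigma$ to $\sigma^i$ have total weight
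\[
\frac{t^2\Gamma\,\psi(\sigma)\psi(\sigma^i)\,\Xi_i}{\sqrt{\Xi(\sigma)\Xi(\sigma^i)}}\ge(1-Ct^2)\,t^2\Gamma\,\psi(\sigma)\psi(\sigma^i),
\]
so $\mathcal E\le Ct^2$. Since $\rho\ge0$, Eq.~(\ref{energy}) gives $E_0/L\le e_*+Ct^4$. Applying Eqs.~(\ref{energy}) and (\ref{rho}) to $\Phi=\Psi$ now yields $t^2\mathcal E+D/2\le Ct^2\varepsilon$. In the true ground state, therefore,
\begin{equation}
\mathcal E\le C\varepsilon,\qquad\rho\le Ct^2\varepsilon,\qquad P\le Ct^2.
\label{apriori}
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We turn to the dynamics. In the process (\ref{rates}) a move occurs with mean frequency $W/t^2$. Simple hops can be as frequent as flips, but $\sigma$ does not see them. Irregular moves are rare, but they can reverse several $\sigma_i$ at once, which an Ising history never does.

We therefore introduce auxiliary spins $\zeta_i(s)$ that follow $\sigma$ one flip at a time, starting from $\zeta(0)=\sigma(0)$. While $\zeta_i=\sigma_i$, the spin $\zeta_i$ reverses exactly when $\eta$ makes a flip at $i$. While $\zeta_i\ne\sigma_i$, it reverses independently at rate $\Gamma$. Only an irregular move near $i$ can create a mismatch. By Eq.~(\ref{apriori}), the mismatch probability $\pi_i$ obeys $\dot\pi_i\le C\varepsilon-\Gamma\pi_i$. Thus at all times
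\begin{equation}
{\rm Prob}(\zeta_i\ne\sigma_i)+{\rm Prob}(\zeta_i\ne Z_i)\le C\varepsilon.
\label{mismatch}
\end{equation}

Let $\mathbb P$ be the law of $\zeta$ on $[0,T]$. Let $\mathbb P_{\rm free}$ describe independent spins, uniformly distributed at $s=0$ and flipping at rate $\Gamma$. The likelihood formula for jump processes~\cite{bremaud} bounds the relative entropy by
\begin{equation}
{\rm Ent}(\mathbb P|\mathbb P_{\rm free})\le L\ln2+\sum_i\int_0^T\mathbb E\,\Lambda(c_i)\,ds,
\end{equation}
where $c_i$ is the flip rate of $\zeta_i$ and $\Lambda(c)=c\ln(c/\Gamma)-c+\Gamma$. The exact formula contains the conditional mean of $c_i$ given the past of $\zeta$. Replacing it by $c_i$ gives an upper bound because $\Lambda$ is convex.

The flip rate of $\eta$ is $k_i=\Gamma\Psi(\eta^i)/\Psi(\eta)$ if $i$ is regular, and zero otherwise. The rate $c_i$ equals either $k_i$ or $\Gamma$. Since $\Lambda$ is minimal at $\Gamma$, we have $\Lambda(c_i)\le\Lambda(k_i)$. Moreover $\mathbb Ek_i=f$, and
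\[
\mathbb E\Big[k_i\ln\frac{k_i}\Gamma\Big]=\Gamma\sum_{\eta:\,q_i=2}\Psi(\eta)\Psi(\eta^i)\ln\frac{\Psi(\eta^i)}{\Psi(\eta)}=0
\]
by antisymmetry. Hence $\mathbb E\Lambda(c_i)\le\Gamma-f$.

The Ising path measure with free ends is $d\mathbb P_h=\mathcal Z^{-1}e^{-\int V ds}\,d\mathbb P_{\rm free}$. By the Feynman-Kac formula, $\mathcal Z$ is the expectation of $e^{-T(\mathcal H_I+\Gamma L)}$ in the normalized uniform state, so $\ln\mathcal Z\le-LT[e_L(h)+\Gamma]$. Adding $\mathbb E\int V(\zeta)\,ds+\ln\mathcal Z$ to the previous entropy, and using Eqs.~(\ref{apriori}) and (\ref{mismatch}), we obtain
\begin{align}
{\rm Ent}(\mathbb P|\mathbb P_h)&\le L\ln2+LT(\mathcal E+C\varepsilon)\nonumber\\
&\le L\ln2+C\varepsilon LT.
\label{ent}
\end{align}

Now let $F$ be increasing with $\|F\|\le1$. Let $\mathcal F$ be the sum over space, and the integral over time, of all its translates that fit in $[0,T]$. Put $\mathcal M=\sum_i\int_0^T\zeta_i\,ds$. Then $\mathcal F$ and $\mathcal M-\mathcal F$ are both increasing. With $d\mathbb Q\propto e^{\lambda\mathcal F}d\mathbb P_h$, the Gibbs variational principle and convexity in $\lambda$ give
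\begin{equation}
\lambda\mathbb P(\mathcal F)-{\rm Ent}(\mathbb P|\mathbb P_h)\le\ln\mathbb P_h(e^{\lambda\mathcal F})\le\lambda\mathbb Q(\mathcal F).
\end{equation}
The measure $\mathbb Q$ is $\mathbb P_{h+\lambda}$ reweighted by the decreasing function $e^{-\lambda(\mathcal M-\mathcal F)}$. By FKG, $\mathbb Q(\mathcal F)\le\mathbb P_{h+\lambda}(\mathcal F)$.

We divide by $\lambda LT$ and let $T\to\infty$ at fixed $L$, so that the Ising averages become ground-state averages. Equations~(\ref{mismatch}) and (\ref{ent}) then give the upper bound in Eq.~(\ref{sandwich}). The lower bound follows in the same way from $e^{-\lambda\mathcal F}$ and $\mathbb P_{h-\lambda}$. By Eq.~(\ref{mismatch}), these bounds and their consequences also hold with $\sigma$ in place of $Z$.

For a general $F$ with $\|F\|=1$, write $F=F_+-F_-$, where $F_\pm=\frac12(\int Z\,dw\pm F)$ are increasing. The averages $\langle F_\pm\rangle_h$ increase with $h$, and their sum is $\mu(h)$. Equation~(\ref{sandwich}) thus gives
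\begin{equation}
|\langle F\rangle-\langle F\rangle_h|\le\mu(h+\lambda)-\mu(h-\lambda)+C\varepsilon/\lambda.
\end{equation}
By GHS, the difference of magnetizations is at most $2\lambda\mu(h)/h$. We choose $\lambda^2=\varepsilon h/\mu(h)$. This is at most one for small $t_0$, because comparison with $J=0$ gives $\mu(h)\ge h/\sqrt{h^2+\Gamma^2}$. This proves Eq.~(\ref{main}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The excitation spectrum is described by the dynamical structure factors, defined as positive measures through
\begin{equation}
\langle\Psi|O_je^{-s\mathcal K}O_0|\Psi\rangle=\int e^{{\rm i}kj-s\omega}\,d\mathcal S^O(k,\omega).
\end{equation}
The quantity simulated in Ref.~\cite{sp} is $\mathcal S^Y$. In the Ising model, $[\mathcal H_I,Z_i]=2{\rm i}\Gamma Y_i$ gives $4\Gamma^2\mathcal S^Y=\omega^2\mathcal S^Z$~\cite{wks}. To obtain a bosonic version, consider
\[
r=(\mathcal K\sigma_0-2{\rm i}\Gamma Y_0)\Psi=t^{-2}\big([\mathcal H,\sigma_0]-[\mathcal H_F,2n_{0m}]\big)\Psi.
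\]
Its components are $t^{-2}\sum_{\eta'}|\mathcal H_{\eta\eta'}|\theta(\eta,\eta')\Psi(\eta')$. The function $\theta$ is antisymmetric, is bounded by $4$, and vanishes except on irregular moves near the origin. For any function $v(\eta)$,
\begin{align*}
\langle v\Psi|r\rangle&=\frac1{2t^2}\sum_{\eta\ne\eta'}W\theta\,[v(\eta)-v(\eta')]^*,\\
\langle v\Psi|\mathcal K|v\Psi\rangle&=\frac1{2t^2}\sum_{\eta\ne\eta'}W\,|v(\eta)-v(\eta')|^2.
\end{align*}
Cauchy-Schwarz and Eq.~(\ref{apriori}) give $|\langle v\Psi|r\rangle|^2\le C\varepsilon\langle v\Psi|\mathcal K|v\Psi\rangle$. Choosing $v\Psi$ to be the projection of $r$ on $\mathcal K\le\Omega$ shows that this projection has squared norm at most $C\varepsilon\Omega$. For any window $0\le\chi(k,\omega)\le1$ supported in $\omega\le\Omega$, the triangle inequality then gives
\begin{equation}
\Big|2\Gamma\Big(\!\int\!\chi\,d\mathcal S^Y\Big)^{\frac12}-\Big(\!\int\!\omega^2\chi\,d\mathcal S^\sigma\Big)^{\frac12}\Big|\le C\sqrt{\varepsilon\Omega}.
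\label{Y}
\end{equation}

Let $t\to0$ and $L\to\infty$ at any relative rate, with $J$, $\Gamma$ and $h$ tending to limits and the limiting $h$ positive. Equation~(\ref{main}) and the continuity theorem for Fourier-Laplace transforms show that $\mathcal S^\sigma$ converges to the Ising $\mathcal S^Z$. By Eq.~(\ref{Y}), $\mathcal S^Y$ converges to its Ising counterpart on every continuous window of compact support. We may also send $h\to0^+$ after $L\to\infty$, provided $\varepsilon/h\to0$. In one dimension this establishes the domain-wall continuum for $\Gamma<J$ and the single quasi-particle for $\Gamma>J$ that were observed in Ref.~\cite{sp}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The $E_8$ regime is more demanding, since the signal itself vanishes as $h\to0$. From now on we take a chain with $\Gamma=J$, $0<h\le1$ and $L\ge\xi\equiv h^{-8/15}$. The spin averaged over this length and time scale is
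\begin{equation}
\phi(j,s)=\frac1\xi\int_s^{s+\xi}\sum_ip_{j-i}Z_i(s')\,ds'.
\end{equation}
Here $p_j=L^{-1}\sum_ke^{{\rm i}kj-\xi^2(1-\cos k)}$ is a random-walk distribution, with $0\le p_j\le C/\xi$. The natural size of $\phi$ is $\xi^{-1/8}$. Our second result is the following.

\emph{If $\varepsilon\xi^2\le1$, then for $\phi$ and $\phi'$ at any two space-time points,}
\begin{equation}
\xi^{1/4}\,|\langle\phi\phi'\rangle-\langle\phi\phi'\rangle_h|\le C(\varepsilon\xi^2)^{7/15}.
\label{scaling}
\end{equation}

We first need the bound
\begin{equation}
\mu(h')\le Ch'^{\,1/15}\qquad(h'\ge h).
\label{delta}
\end{equation}
It is known for the classical planar model~\cite{cgn}, and we give a short derivation for the chain. At zero field, a critical ring of $\ell$ sites has energy $e_\ell(0)=-2J/[\ell\sin(\pi/2\ell)]$ and gap $2J\tan(\pi/4\ell)$~\cite{pfeuty}. Its correlation function $G_\ell(j)=\langle Z_0Z_j\rangle$ is the $j\times j$ determinant with entries $1/\{\ell\sin[\pi(n-n'+\frac12)/\ell]\}$. Cauchy's formula evaluates it as
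\[
G_\ell(j)=\Big(\ell\sin\frac\pi{2\ell}\Big)^{-j}\prod_{n=1}^{j-1}\Big[1-\frac{\sin^2(\pi/2\ell)}{\sin^2(\pi n/\ell)}\Big]^{n-j}.
\]
For $j\le\ell/2$ there are at most $j^2$ factors, counted with multiplicity, and each is within $1+O(\ell^{-2})$ of its value at $\ell=\infty$. Hence $G_\ell(j)\le CG_\infty(j)\le Cj^{-1/4}$~\cite{pfeuty}. The zero-field susceptibility of the ring is at most $2\sum_jG_\ell(j)$ divided by the gap, and so at most $C\ell^{7/4}$.

After Trotter discretization, the partition function is ${\rm Tr}\,\mathsf T^L$, with a positive semidefinite spatial transfer matrix $\mathsf T$. Since $({\rm Tr}\,\mathsf T^L)^{1/L}$ does not increase with $L$, we have $e_L(h')\ge e_\ell(h')$ for $\ell\le L$. Applying GHS on both rings,
\begin{align*}
\tfrac12h'\mu(h')&\le e_L(0)-e_L(h')\\
&\le[e_L(0)-e_\ell(0)]+[e_\ell(0)-e_\ell(h')]\\
&\le C\ell^{-2}+Ch'^2\ell^{7/4}.
\end{align*}
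The choice $\ell=\lfloor h'^{-8/15}\rfloor$ gives Eq.~(\ref{delta}). If this $\ell$ is less than four, $\mu\le1$ suffices.

Next we exclude large values of $\phi$. Ising covariances are nonnegative, and their space-time integral is $\mu'(h')\le\mu(h')/h'$. The variance of $\phi$ in the field $h'$ is therefore at most $C\xi^{-2}\mu(h')/h'$. Write $x_+=\max(x,0)$, so that $(x-a)_+\le x^2/4a$ for $a>0$. Then
\[
\langle(\phi-y)_+\rangle_{h'}\le C\xi^{-2}/h'\qquad\text{for }y\ge2\mu(h').
\]
Take $A_0\xi^{-1/8}\le y\le1$ and $\lambda=cy^{15}$. With $c$ small and then $A_0$ large, we have $h\le\lambda\le1$, and $2\mu(h+\lambda)\le y$ by Eq.~(\ref{delta}).

We apply Eq.~(\ref{sandwich}) to the increasing functions $(\phi-y)_+$ and $-(-\phi-y)_+$. For the second, spin reversal turns the field $h-\lambda$ into $\lambda-h$, which is less than $h+\lambda$. Both tails are thus bounded by the preceding estimate at $h'=h+\lambda$, and
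\begin{equation}
\langle(|\phi|-y)_+\rangle\le C(\xi^{-2}+\varepsilon)/\lambda\le C\xi^{-2}y^{-15}.
\label{tail}
\end{equation}
This is trivially true for $y>1$, and by monotonicity it also holds for $\langle\cdot\rangle_h$.

Now clip $\phi$ and $\phi'$ to the interval $[-y,y]$. Their product changes by at most $(\phi^2-y^2)_++(\phi'^2-y^2)_+$. We have
\[
(\phi^2-y^2)_+=2y(|\phi|-y)_++2\int_y^\infty(|\phi|-y')_+\,dy',
\]
so by Eq.~(\ref{tail}) the mean change is at most $C\xi^{-2}y^{-14}$ in either model. The clipped product has $\|F\|\le2y$. By Eqs.~(\ref{main}) and (\ref{delta}), its averages in the two models differ by at most $Cy\sqrt\varepsilon\,\xi^{7/8}$. With $y=A\xi^{-1/8}$, the left side of Eq.~(\ref{scaling}) is therefore at most $C(A\xi\sqrt\varepsilon+A^{-14})$. Choosing $A=A_0(\varepsilon\xi^2)^{-1/30}$ completes the proof.

To read off the spectrum, note that for $s\ge0$ the function $\langle\phi(0,0)\phi(j,\xi+s)\rangle$ is the Fourier-Laplace transform of
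\begin{equation}
e^{-2\xi^2(1-\cos k)}\Big(\frac{1-e^{-\xi\omega}}{\xi\omega}\Big)^2d\mathcal S^Z(k,\omega),
\label{filter}
\end{equation}
and likewise for $\sigma$. We multiply this measure by $\xi^{1/4}$, use the variables $\bar k=\xi k$ and $\bar\omega=\xi\omega$, and take
\begin{equation}
\xi\to\infty,\qquad L/\xi\to\infty,\qquad\varepsilon\xi^2\to0.
\label{limit}
\end{equation}
By Eq.~(\ref{scaling}) and the continuity theorem, whenever the Ising measures (\ref{filter}) converge weakly, the bosonic ones converge to the same limit. The filter tends to a continuous, strictly positive function of $(\bar k,\bar\omega)$, so it can be removed on compact windows.

The same conclusion holds for $\xi^{9/4}\mathcal S^Y$. Indeed, for $\Omega=O(1/\xi)$ the error in Eq.~(\ref{Y}), multiplied by $\xi^{9/8}$, is $O\big((\varepsilon\xi^{5/4})^{1/2}\big)$ and vanishes. The two chains thus have the same scaled structure factors.

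At this point we use the accepted identification of the Ising scaling limit with the $E_8$ field theory~\cite{zam,dm}, which we do not prove. It gives, for the bosons,
\begin{equation}
\xi^{9/4}\mathcal S^Y\to\mathcal N\sum_{n=1}^8F_n^2\,\omega_n(\bar k)\,\delta\big(\bar\omega-\omega_n(\bar k)\big)+\mathcal S_{\rm cont}.
\label{E8}
\end{equation}
Here $\omega_n^2=m_n^2+4J^2\bar k^2$, the constant $\mathcal N$ is positive, the $F_n$ are the one-particle form factors of the spin field, and the continuum $\mathcal S_{\rm cont}$ starts at $2m_1$. The masses of Ref.~\cite{zam} and the form factors of Ref.~\cite{dm} give the following relative positions and weights at $\bar k=0$:
\[
\begin{array}{ccc|ccc}
n&m_n/m_1&\text{weight}&n&m_n/m_1&\text{weight}\\\hline
1&1&1&5&2.956&0.026\\
2&1.618&0.45&6&3.218&0.015\\
3&1.989&0.17&7&3.891&0.0026\\
4&2.405&0.12&8&4.783&0.0001
\end{array}
\]
All eight weights are nonzero, although the four beyond those identified in Ref.~\cite{sp} are small. At finite hopping, the five particles above $2m_1$ may decay. Equation~(\ref{E8}) shows that their full weight nevertheless concentrates on the exact mass shells in the limit (\ref{limit}).

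%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For an optical lattice experiment, Eq.~(\ref{limit}) gives the sufficient conditions
\begin{equation}
t_a/U_{aa}\ll\xi^{-1},\qquad t_m/U_{aa}\ll\xi^{-2}.
\label{exp}
\end{equation}
They do not tighten as the chain grows, and the stricter one falls on the heavier, less mobile species. In this range the second-order settings (\ref{par}) need no correction.

Perturbation theory suggests that the first exponent is close to the best possible without retuning. For $t_m=g=0$ the molecular Mott state has no kinetic energy, whereas the untruncated atomic one has energy $-12t^2+32t^4+\dots$ per site relative to the atomic limit~\cite{dz}. At small $\Gamma$ this shifts $h$ by $16t^2$. A shift of this order at criticality is negligible only if $t\ll\xi^{-15/16}$. This comparison is an estimate and not part of the proof.

Our results concern the homogeneous system at zero temperature. We have not evaluated the constants, so they do not certify a particular value of $t$. Whether retuning $g$ and $\delta$ gives the exact $E_8$ limit at fixed hopping, as universality suggests, is not settled here.

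%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In conclusion, the ground-state spin correlations of the pairing Bose-Hubbard model agree with those of the Ising ferromagnet, with an error that is uniform in volume, separation and imaginary time. In one dimension the agreement persists into the critical scaling limit under the conditions (\ref{exp}). The atom-molecule chain therefore inherits the whole $E_8$ structure factor of the Ising chain, including the heavy particles inside the continuum.

\end{document}
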